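# Embeddings of compact Lie groups in low codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much room does a compact Lie group need in Euclidean space? A conjecture attributed to Hirsch predicts that a closed parallelizable $n$-manifold embeds in dimension about $3n/2$. We prove this for all compact Lie groups: each of them embeds in $\mathbb R^m$ as soon as $2m\ge 3(n+1)$.

We show also that every compact Lie group embeds, with trivial normal bundle, in a codimension which is bounded by a linear function of its rank. Explicit bounds are given for the spinor groups, the projective unitary groups and the exceptional groups $E_6$, $E_7$, $E_8$.

## I. Introduction

In what follows $G$ is a compact connected Lie group of dimension $n\ge1$ and rank $l$. Manifolds and embeddings are smooth, and $[x]$ is the integer part of $x$. Given a closed manifold $P$, we write $c(P)$ for the least $k$ such that $P\times\mathbb R^k$ embeds in $\mathbb R^{\dim P+k}$. This is the least codimension of a Euclidean embedding of $P$ with trivial normal bundle.

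According to an old conjecture, attributed to M. W. Hirsch, a closed parallelizable $n$-manifold should embed in Euclidean space of dimension about $3n/2$. Some additive constant is needed, since $S^1\not\subset\mathbb R^1$ and $SO(3)\not\subset\mathbb R^4$. We take the conjecture to mean that embeddings exist throughout the metastable range $2m\ge3(n+1)$, i.e. for $m\ge[3n/2]+2$. Lie groups are the classical examples of parallelizable manifolds.

**Problem:** *Does Hirsch's conjecture hold for every compact Lie group? Can the codimension even be bounded linearly in terms of the rank?*

For several families this is known. Rees [R] embeds the quotient $G/T$ by a maximal torus as an adjoint orbit, and then separates the points of each fibre of $G\to G/T$ by means of a faithful real representation $W$. This construction gives codimension $\dim W-l$; for instance $c(U(p))\le p$ and $c(Sp(p))\le3p$. Walker and Wood [WW] replaced $T$ by a product of $3$-spheres and obtained $c(Sp(p))\le p$ and $c(SU(p))\le[p/2]+2$.

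These constructions need a small faithful representation, and groups such as $PU(p)$, $Spin(p)$ or $E_8$ have none. For $PU(p)$ and $E_8$ the adjoint representation leads only to $\mathbb R^{2n-l}$. The faithful representations of $Spin(p)$ have exponentially growing dimension. The general embedding theorem of De Sapio [DS] for stably parallelizable manifolds gains little here, because Lie groups are not highly connected. I do not know of substantially better bounds for these groups in the literature.

We answer both questions affirmatively.

**Embedding theorem.** *Every compact connected Lie group $G$ of dimension $n$ embeds in $\mathbb R^{[3n/2]+2}$. If $n\ge232$, then $G$ embeds even in $\mathbb R^{[3n/2]}$, with trivial normal bundle.*

The first claim is proved in §§ 1 and 2. We construct an odd map on $G\times G$ which vanishes only on the diagonal, and apply Haefliger's embedding criterion. The unwanted zeroes are first pushed into the set of pairs $(x,xt)$, $t\in T$. There they are removed with the help of homogeneous spaces of small dimension. The second claim follows from a direct construction in § 3.

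For groups with large simple factors much more is true (see § 4).

**Rank theorem.** *For every compact connected Lie group $G$ of rank $l$ we have*
$$c(G)\ \le\ \max\{8l,\ 116\}.$$

Since $l^2\le n$ for simple groups, we obtain:

**Corollary.** *A compact connected simple Lie group of dimension $n$, with arbitrary centre, embeds in Euclidean space of dimension $n+O(\sqrt n)$.*

**Example.** In special cases our methods give the following sharper estimates (cf. 3.3 and 4.2). Here $E_6$ and $E_7$ are simply connected.

| $G$ | $n$ | orbit construction, $\dim W-l$ | our bound for $c(G)$ |
|---|---|---|---|
| $Spin(p)$, $p\ge4$ | $p(p-1)/2$ | exponential in $p$ | $[p/2]+3$ |
| $PU(p)$ | $p^2-1$ | $p^2-p$ | $4p-4$ |
| $E_6$ | $78$ | $48$ | $34$ |
| $E_7$ | $133$ | $105$ | $56$ |
| $E_8$ | $248$ | $240$ | $116$ |

All these results extend to disconnected compact groups, whose components are mutually diffeomorphic. We prove nothing about Hirsch's conjecture for other parallelizable manifolds, and we do not claim that our codimensions are minimal. Nor do we decide which of the finitely many connected groups of dimension less than $232$ embed in $\mathbb R^{[3n/2]}$.

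## § 1. Odd maps and coincidences

Fix a maximal torus $T\subset G$ with character group $X=\operatorname{Hom}(T,S^1)$, and an invariant inner product on the Lie algebra $\mathfrak g$. Let $G'$ denote the commutator subgroup and $Z(G)$ the centre. Standard facts on compact groups and root systems are taken from [BD] and [Bo].

The map $(xT,v)\mapsto \operatorname{Ad}_x(v)$ is a diffeomorphism from the product of $G/T$ and an open Weyl chamber onto the set of regular elements of $\mathfrak g$. Thus, as in [R], we have for every $k\ge0$ an open embedding
$$\Theta\ :\ G/T\times\mathbb R^{l+k}\ \longrightarrow\ \mathbb R^{n+k}.\tag{1.1}$$

Given $\lambda\in X$, regard its differential as a vector in $\mathfrak t\subset\mathfrak g$ and let $G_\lambda$ be its stabilizer. This is a connected subgroup containing $T$, and its roots are the roots of $G$ orthogonal to $\lambda$. Put
$$d(\lambda)\ :=\ \dim G/G_\lambda\ =\ \#\{\text{roots which are not orthogonal to }\lambda\}.\tag{1.2}$$
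This number is even. It is the sum of the corresponding numbers for the components of $\lambda$ in the simple factors of $\mathfrak g$.

**Lemma 1.3.** *There is a smooth map $f_\lambda:G\to S^{d(\lambda)+1}\subset\mathbb C^{d(\lambda)/2+1}$ such that*
$$f_\lambda(xt)=\lambda(t)f_\lambda(x)\qquad\text{for all }x\in G,\ t\in T.$$

*Proof.* The intersection of $T$ with the commutator subgroup of $G_\lambda$ is a maximal torus of that subgroup. Its Lie algebra is spanned by coroots on which $\lambda$ vanishes. Hence $\lambda$ extends to a character of $G_\lambda$. The associated bundle over $G/G_\lambda$ with fibre $S^{d(\lambda)+1}$ has a section for dimension reasons, and such a section amounts to a map as required. ∎

An *involution* in $G$ is an element $h$ of order $2$. We need two kinds of indices.

- $\operatorname{ind}(h)$ is the least $q$ for which there is a continuous map $f:G\to S^q$ satisfying $f(xh)=-f(x)$ for all $x$.
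- For $\lambda\in X$, $\operatorname{ind}(\lambda)$ is the least $q$ for which there is a continuous map $f:G\to S^q$ satisfying $f(xt)=-f(x)$ for all $x\in G$ and all $t\in T$ with $\lambda(t)=-1$.

Clearly $\operatorname{ind}(h)$ depends only on the conjugacy class of $h$. If a homomorphism maps $h$ to an involution $\bar h$, then $\operatorname{ind}(h)\le\operatorname{ind}(\bar h)$. Moreover, by 1.3 and the definitions,
$$\operatorname{ind}(\lambda)\le d(\lambda)+1,\qquad\text{and}\qquad \operatorname{ind}(h)\le\operatorname{ind}(\lambda)\ \text{ if }h\in T,\ \lambda(h)=-1.\tag{1.4}$$

**Remark 1.5.** Let $Y$ be a closed $G$-manifold with a free smooth involution $\tau$ which commutes with the action. The classifying map of the covering $Y\to Y/\tau$ can be deformed into $\mathbb RP^{\dim Y}$. So there is a map $Y\to S^{\dim Y}$ which transforms $\tau$ into the antipodal map. Composing it with an orbit map $x\mapsto xy$ we see:

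- if $hy=\tau y$ for some $y\in Y$, then $\operatorname{ind}(h)\le\dim Y$;
- if some $y\in Y$ satisfies $ty=\tau y$ for all $t\in T$ with $\lambda(t)=-1$, then $\operatorname{ind}(\lambda)\le\dim Y$.

We will use the following classical result.

**Theorem of Haefliger** (cf. [H]). *Let $M$ be a closed $n$-manifold and assume $2m\ge3(n+1)$. Suppose that there is a continuous map $F$ from the complement of the diagonal in $M\times M$ to $S^{m-1}$ such that $F(y,x)=-F(x,y)$. Then $M$ embeds in $\mathbb R^m$.*

It leads to our basic criterion.

**Proposition 1.6.** *Let $k$ be an integer with $2k\ge n+3$, and let $\lambda_1,\dots,\lambda_s\in X$. Put $T_0=T$ and $T_j=T_{j-1}\cap\ker\lambda_j$. Assume that*

(i) *$\operatorname{ind}(\lambda_j)<k+\dim T_j$ for $j=1,\dots,s$; and*

(ii) *$\operatorname{ind}(h)<k$ for every involution $h\in T_s$.*

*Then $G$ embeds in $\mathbb R^{n+k}$.*

*Proof.* The map $(x,t)\mapsto(x,xt)$ identifies $G\times T$ with the coincidence locus of the two projections $G\times G\to G/T$. The interchange of the factors of $G\times G$ then becomes
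$$\sigma(x,t)=(xt,t^{-1}).$$
Call a vector-valued map *odd* if it changes sign under this interchange. A continuous odd map on a closed invariant subset can always be extended to a continuous odd map: extend it by Tietze's theorem and antisymmetrize.

By descending induction on $j$ we construct continuous odd maps
$$\psi_j\ :\ G\times T_j\ \longrightarrow\ \mathbb R^{k+\dim T_j}$$
which vanish precisely on $G\times\{1\}$.

Let $q=\dim T_s$ and choose characters $\mu_1,\dots,\mu_q$ whose common kernel in $T_s$ is finite. The odd map
$$(x,t)\mapsto(\operatorname{Im}\mu_1(t),\dots,\operatorname{Im}\mu_q(t))$$
on $G\times T_s$ vanishes precisely on $G\times\Phi$, where $\Phi\subset T_s$ is a finite subgroup. Define an odd map $g:G\times\Phi\to\mathbb R^k$ as follows.

- On $G\times\{1\}$ put $g=0$.
- If $h\in\Phi$ is an involution, put $g(x,h)=f(x)$, where $f:G\to S^{k-1}$ satisfies $f(xh)=-f(x)$. Such a map exists by (ii).
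- The remaining components occur in pairs $G\times\{t\}$, $G\times\{t^{-1}\}$ which are interchanged by $\sigma$. Map them to opposite unit vectors.

Extend $g$ to an odd map on $G\times T_s$ and put $\psi_s=(\operatorname{Im}\mu_1,\dots,\operatorname{Im}\mu_q,g)$.

Now suppose that $\psi_j$ is given, $j\ge1$. On $G\times T_{j-1}$ the odd function $\operatorname{Im}\lambda_j$ vanishes precisely on the disjoint union of $G\times T_j$ and $G\times C$, where
$$C=\{t\in T_{j-1}\mid\lambda_j(t)=-1\}.$$
By (i) there is a map $f:G\to S^{k+\dim T_j-1}$ with $f(xt)=-f(x)$ for all $t\in C$. Put $g=\psi_j$ on $G\times T_j$ and $g(x,t)=f(x)$ on $G\times C$. Then $g$ is odd and vanishes only on $G\times\{1\}$.

If $\dim T_{j-1}=\dim T_j+1$, extend $g$ to an odd map on $G\times T_{j-1}$ and put $\psi_{j-1}=(\operatorname{Im}\lambda_j,g)$. Otherwise $\lambda_j$ is locally constant on $T_{j-1}$. In this case put $\psi_{j-1}=g$ where $\operatorname{Im}\lambda_j=0$, and $\psi_{j-1}=(\operatorname{Im}\lambda_j)\cdot v$ elsewhere, for a fixed vector $v\ne0$. This completes the induction.

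Finally extend $\psi_0$ to an odd map $w:G\times G\to\mathbb R^{l+k}$ and define (cf. 1.1)
$$F(x,y)\ :=\ \Theta\bigl(xT,\,w(x,y)\bigr)-\Theta\bigl(yT,\,w(y,x)\bigr)\ \in\ \mathbb R^{n+k}.$$
This map is odd. Since $\Theta$ is injective, $F(x,y)=0$ implies $xT=yT$ and $w(x,y)=w(y,x)=-w(x,y)$. Then $\psi_0(x,x^{-1}y)=0$, so that $x=y$. Apply Haefliger's theorem to $F/|F|$. ∎

The first step of the induction pulls back a vector field with isolated zeroes, in order to concentrate a zero set on finitely many fibres. The same device is used for selfcoincidences in [K], § 2.

## § 2. Characters and involutions

Let $\bar G_1,\dots,\bar G_r$ be the simple factors of the adjoint group $G/Z(G)$. Denote their dimensions by $n_i$, their ranks by $l_i$, and their weight and root lattices by $P_i\supset Q_i$. We first choose characters which take care of the centre.

**Lemma 2.1.** *There are $\lambda_1,\dots,\lambda_s\in X$ such that, in the notation of 1.6, $T_s\cap Z(G')=\{1\}$ and*
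$$d(\lambda_j)\ \le\ \dim T_j+\frac{n-l}{2}+1\qquad\text{for }j=1,\dots,s.$$

*Proof.* Every class in $P_i/Q_i$ contains a weight $\mu$ with $d(\mu)\le d_i$, where $d_i$ is given by the following table.

| type of $\bar G_i$ | weights used | $d_i$ | $(n_i-l_i)/2$ |
|---|---|---|---|
| $A_p$, $p\ge1$ | multiples of a weight of $\mathbb C^{p+1}$ | $2p$ | $p(p+1)/2$ |
| $B_p$, $p\ge2$ | $0$ and a spin weight | $p(p+1)$ | $p^2$ |
| $C_p$, $p\ge3$ | $0$ and a weight of $\mathbb H^p$ | $4p-2$ | $p^2$ |
| $D_p$, $p\ge4$ | $0$, a vector weight, half-spin weights | $p(p-1)$ | $p(p-1)$ |
| $E_6$ | multiples of a minuscule weight | $32$ | $36$ |
| $E_7$ | $0$ and a minuscule weight | $54$ | $63$ |
| $G_2,\ F_4,\ E_8$ | $0$ | $0$ | $6,\ 24,\ 120$ |

Put $\varepsilon_i=2$ for type $D$ and $\varepsilon_i=1$ otherwise. Then $\varepsilon_i\le l_i$, and every subgroup of $P_i/Q_i$ can be generated by $\varepsilon_i$ elements. The table shows that
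$$d_i-l_i+\varepsilon_i-1\ \le\ \frac{n_i-l_i}{2}.\tag{2.2}$$

Let $A$ be the image of $X$ in $\bigoplus_iP_i/Q_i$. This is the character group of $Z(G')$. Let $A_i\subset A$ consist of the elements whose first $i-1$ components vanish. Then $A_i/A_{i+1}$ is a subgroup of $P_i/Q_i$, so we can choose $\varepsilon_i$ elements of $A_i$ which generate it.

Lift these elements to $X$. After adding roots we may assume that each lift has zero components in $P_1,\dots,P_{i-1}$, and a component $\mu$ with $d(\mu)\le d_a$ in $P_a$ for every $a\ge i$. List the lifts for $i=1$, then those for $i=2$, and so on, and call them $\lambda_1,\dots,\lambda_s$. Their classes generate $A$, and therefore $T_s\cap Z(G')=\{1\}$.

If $\lambda_j$ was chosen at stage $i$, then $j\le l_1+\dots+l_{i-1}+\varepsilon_i$. Hence
$$\dim T_j\ \ge\ l-j\ \ge\ l_i+\dots+l_r-\varepsilon_i .$$
By (2.2) it follows that
$$d(\lambda_j)-\dim T_j\ \le\ \varepsilon_i+\sum_{a\ge i}(d_a-l_a)\ \le\ 1+\sum_{a\ge i}\frac{n_a-l_a}{2}\ \le\ 1+\frac{n-l}{2}.\qquad∎$$

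Next we estimate the indices of noncentral involutions.

**Lemma 2.3.** *Assume that $G$ is simple with trivial centre, and let $h\in G$ be an involution. Then $\operatorname{ind}(h)\le[n/2]+1$, except possibly when $G$ is $PSp(3)$ or $PSp(4)$. In these two cases $\operatorname{ind}(h)\le[n/2]+2$.*

*Proof.* We apply 1.4 and 1.5. For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ let $Y(\mathbb F^p)$ be the manifold of ordered pairs of orthogonal lines in $\mathbb F^p$, with the involution which interchanges the two lines.

Let $u\ne\pm1$ be a linear isometry of $\mathbb F^p$ with $u^2=1$, and let $a_+,a_-$ be unit eigenvectors for the eigenvalues $1,-1$. Then $u$ interchanges the orthogonal lines through $a_++a_-$ and $a_+-a_-$. So 1.5 applies to $Y(\mathbb F^p)$ whenever $h$ is represented by such an isometry.

*Case 1: $G=PU(p)$, $p\ge2$.* Here $[n/2]+1=\lceil p^2/2\rceil$, and $h$ has a representative $u\in U(p)$ with $u^2=1$. Thus
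$$\operatorname{ind}(h)\le\dim Y(\mathbb C^p)=4p-6,$$
which is enough if $p=2$ or $p\ge6$.

Let $p=3,4,5$. If some eigenvalue of $u$ has odd multiplicity, we may assume $\det u=-1$, after replacing $u$ by $-u$ if necessary. The group $PU(p)$ acts on the lens space
$$Y=\{a^{\otimes p}\mid a\in S^{2p-1}\}\subset(\mathbb C^p)^{\otimes p}$$
by $x\cdot y=(\det x)^{-1}x^{\otimes p}y$, and $h$ sends $a_+^{\otimes p}$ to its negative. Therefore $\operatorname{ind}(h)\le2p-1\le\lceil p^2/2\rceil$.

Otherwise $p=4$ and both eigenvalues are double. Then $u$ maps a suitable complex $2$-plane to its orthogonal complement. The Grassmannian of $2$-planes in $\mathbb C^4$ gives $\operatorname{ind}(h)\le8$, as required.

*Case 2: $G=SO(2p+1)$ with $p\ge2$, or $G=G_2$ or $F_4$.* These groups have faithful real representations of dimensions $2p+1$, $7$ and $26$, in which $h$ has the eigenvalue $-1$. The unit spheres give the bounds $2p$, $6$ and $25$, respectively. Each is at most $[n/2]+1$.

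*Case 3: $G=PSO(2p)$, $p\ge4$.* A representative $u$ of $h$ satisfies $u^2=\pm1$. In both cases it interchanges two orthogonal lines; if $u^2=-1$, take any line and its image. Hence
$$\operatorname{ind}(h)\le\dim Y(\mathbb R^{2p})=4p-3\le[n/2]+1 .$$

*Case 4: $G=PSp(p)$, $p\ge3$.* Again a representative satisfies $u^2=\pm1$. If $u^2=-1$, then $u$ is conjugate to $\operatorname{diag}(i,\dots,i)$. This matrix acts by $-1$ on $\operatorname{diag}(j,0,\dots,0)\in\mathfrak{sp}(p)$, whose adjoint orbit has dimension $4p-2$. So in this case
$$\operatorname{ind}(h)\le4p-2\le[n/2]+1.\tag{2.4}$$
If $u^2=1$, then $\operatorname{ind}(h)\le\dim Y(\mathbb H^p)=8p-12$. For $p\ge5$ this is at most $(n+1)/2$, because
$$n+1-2(8p-12)=(2p-5)(p-5).$$
For $p=3,4$ it equals $[n/2]+2$.

*Case 5: type $E_6$.* We may assume $h\in T$. The weights $\omega$ of the $27$-dimensional representation generate the weight lattice, which contains $X$ with index $3$. So the characters $3\omega$ generate a subgroup of odd index in $X$, and one of them takes the value $-1$ at $h$. Since $d(3\omega)=32$, we get $\operatorname{ind}(h)\le33\le40$ from (1.4).

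*Case 6: types $E_7$ and $E_8$.* Again let $h\in T$. Some root $\alpha$ takes the value $-1$ at $h$, and $h$ acts by $-1$ on the corresponding real root plane. A nonzero vector in this plane is conjugate, within the rank one subgroup of $\alpha$, to a multiple of the coroot. Its adjoint orbit therefore has dimension $d(\alpha)$. This is $66\le67$ for $E_7$ and $114\le125$ for $E_8$. ∎

**Theorem 2.5.** *Every compact connected Lie group of dimension $n$ embeds in $\mathbb R^{[3n/2]+2}$.*

*Proof.* Put $k=[n/2]+2$, so that $2k\ge n+3$. The groups of rank one are $S^1$, $S^3$ and $SO(3)$, and for them Whitney's embedding in $\mathbb R^{2n}$ suffices. So assume $l\ge2$.

Choose the characters of Lemma 2.1. The integer $(n-l)/2$ is less than $[n/2]$. Hence by (1.4)
$$\operatorname{ind}(\lambda_j)\ \le\ \dim T_j+\frac{n-l}2+2\ <\ k+\dim T_j ,$$
and condition (i) of 1.6 holds.

Let $h\in T_s$ be an involution. If $h\notin G'$, some character of $G$ takes the value $-1$ at $h$, and $\operatorname{ind}(h)\le1$. If $h\in G'$, then $h$ is not central by 2.1, so it maps to an involution in some $\bar G_i$. Now Lemma 2.3 gives $\operatorname{ind}(h)<k$, unless $\bar G_i=PSp(p)$ with $p=3$ or $4$ and $[n/2]=[n_i/2]$. Apart from this situation, 1.6 applies.

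In the remaining situation $n\le n_i+1$. Thus $G/Z(G)=PSp(p)$ and $k=8p-12$. We apply 1.6 with a different choice of characters.

Arrange that the image of $t\in T$ in $PSp(p)$ is represented by a complex diagonal matrix $\operatorname{diag}(t_1,\dots,t_p)$, and take the roots
$$\lambda_j(t)=t_j/t_{j+1},\qquad j=1,\dots,p-1 .$$
Let $e_1,\dots,e_p$ be the standard basis of $\mathbb H^p$. If $\lambda_j(t)=-1$, then $t$ interchanges the quaternionic lines through $e_j+e_{j+1}$ and $e_j-e_{j+1}$. By 1.5 we have $\operatorname{ind}(\lambda_j)\le8p-12=k$. Since $\dim T_j\ge1$, condition (i) holds.

An involution $h\in T_{p-1}$ either maps to the class of $\operatorname{diag}(i,\dots,i)$ or is central. In the first case $\operatorname{ind}(h)\le4p-2$ by (2.4). In the second case choose $\lambda\in X$ with $\lambda(h)=-1$. Adding roots does not change this value, so we may assume $d(\lambda)\le4p-2$ (see the table in 2.1). Then $\operatorname{ind}(h)\le4p-1$ by (1.4). As $4p-1<8p-12$ for $p\ge3$, condition (ii) holds as well. ∎

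## § 3. Trivial normal bundles

Below the metastable range Haefliger's theorem is not available. Instead we pass from $G/T$ to $G$ one character at a time. The normal directions which are needed at one step can be used again at the next one, so the costs of the steps do not add up.

**Proposition 3.1.** *Let $S_0\subset T$ be a closed subgroup, $k\ge0$ an integer and $\lambda_1,\dots,\lambda_s\in X$. Put $S_j=S_{j-1}\cap\ker\lambda_j$. Assume that*

(i) *$c(G/S_0)\le k+\dim S_0$;*

(ii) *$d(\lambda_j)+2\le k+\dim S_j$ for $j=1,\dots,s$; and*

(iii) *$S_s=\{1\}$.*

*Then $c(G)\le k$. If $S_0=T$, condition* (i) *holds automatically.*

*Proof.* The last remark follows from (1.1). We show by induction on $j$ that $c(G/S_j)\le k+\dim S_j$.

Put $q=d(\lambda_j)+2$ and $e=\dim S_{j-1}-\dim S_j$. The projection $\pi:G/S_j\to G/S_{j-1}$ is a principal bundle. Its group is identified by $\lambda_j$ with a closed subgroup of $S^1$. The map $f_{\lambda_j}$ of Lemma 1.3 descends to $G/S_j$ and embeds each fibre of $\pi$. So we obtain an embedding
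$$(\pi,f_{\lambda_j})\ :\ G/S_j\ \longrightarrow\ G/S_{j-1}\times\mathbb R^q .$$

Its normal bundle $\nu$ is a complement, in the trivial bundle of rank $q$, of the tangent bundle along the fibres of $\pi$. The latter bundle is trivial of rank $e$, since $\pi$ is principal. Thus $\nu\oplus\underline{\mathbb R}^e$ is trivial of rank $q$, and a tubular neighbourhood yields an embedding
$$G/S_j\times\mathbb R^q\ \subset\ G/S_{j-1}\times\mathbb R^{q+e}.$$

Multiply both sides by a Euclidean space of dimension $k+\dim S_j-q$, which is nonnegative by (ii). The right hand side becomes $G/S_{j-1}\times\mathbb R^{k+\dim S_{j-1}}$, and this embeds in $\mathbb R^{n+k}$ by the induction hypothesis. ∎

We will often take roots as our characters. The possible values of $d(\alpha)$ for a root $\alpha$ are as follows.

| $A_p$ | $B_p,\ C_p$ | $D_p$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
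| $4p-2$ | $4p-2$ or $8p-10$ | $8p-14$ | $10$ | $30$ | $42$ | $66$ | $114$ |

In particular, every root $\alpha$ of the factor $\bar G_i$ satisfies
$$d(\alpha)+2\ \le\ \max\{8l_i,\ 116\}.\tag{3.2}$$

**Example 3.3.** If $X$ is generated by characters $\lambda$ with $d(\lambda)\le d$, then 3.1 gives $c(G)\le d+2$. For groups with trivial centre the roots generate $X$, and so
$$c(PU(p))\le4p-4,\qquad c(E_8)\le116 .$$
For the simply connected groups $E_6$ and $E_7$ we may use the weights of the representations of complex dimensions $27$ and $56$. This gives $c(E_6)\le34$ and $c(E_7)\le56$.

The following result completes the proof of the embedding theorem.

**Theorem 3.4.** *If $n\ge232$, then $c(G)\le[n/2]$.*

*Proof.* Apply 3.1 with $S_0=T$ and $k=[n/2]\ge116$. Take first the characters of Lemma 2.1, then all roots, and finally generators of the character group of the torus $G/G'$. The common kernel of the last two families is $Z(G)\cap G'=Z(G')$. So (iii) holds by 2.1.

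It remains to check (ii). A group of rank at most $5$ has dimension at most $65$, and therefore $l\ge6$. For the characters of 2.1 this implies
$$d(\lambda_j)+2\ \le\ \dim T_j+\frac{n-l}2+3\ \le\ k+\dim T_j .$$

For the roots we use (3.2). If $l_i\le14$, its right hand side is $116\le k$. If $l_i\ge15$, then $n\ge l_i^2+2l_i\ge16\,l_i$, so that $8l_i\le k$. Finally, the characters of $G/G'$ have $d=0$. ∎

## § 4. Large subgroups

The spinor weights have orbits whose dimensions grow quadratically with the rank, so § 3 does not by itself give a linear bound. We avoid these weights by starting from a smaller torus. General position provides the initial embedding.

**Proposition 4.1.** *Let $H\subset G$ be a closed connected subgroup with maximal torus $S$. If $k\ge0$ and $k>n-2\dim H$, then*
$$c(G/S)\ \le\ k+\dim S .$$

*Proof.* Over $V=G/H$ consider the vector bundle
$$\xi=(G\times_H\mathfrak h)\oplus\underline{\mathbb R}^k .$$
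Since $TV\oplus(G\times_H\mathfrak h)\cong V\times\mathfrak g$, the bundle $\xi$ represents the stable normal bundle of $V$. Its rank $\dim H+k$ exceeds $\dim V$.

Hence $n+k\ge2\dim V+1$, and $V$ embeds in $\mathbb R^{n+k}$. The normal bundle of such an embedding is isomorphic to $\xi$, because stably isomorphic bundles of the same rank greater than $\dim V$ are isomorphic. So the total space of $\xi$ embeds in $\mathbb R^{n+k}$.

The regular elements of $\mathfrak h$ form an open subset which is $H$-equivariantly diffeomorphic to $H/S\times\mathbb R^{\dim S}$. They determine an open subset of the total space of $\xi$ which is diffeomorphic to $G/S\times\mathbb R^{\dim S+k}$. ∎

*Proof of the rank theorem.* In the universal covering group of each $\bar G_i$ choose a connected subgroup $H_i$ as follows.

| type of $\bar G_i$ | $H_i$ | $n_i-2\dim H_i$ |
|---|---|---|
| $A_p$ | $SU(p)\subset SU(p+1)$ | $-p^2+2p+2$ |
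| $B_p$ | the lift of $SU(p)\subset SO(2p+1)$ | $p+2$ |
| $C_p$ | $Sp(p-1)\subset Sp(p)$ | $-2p^2+7p-2$ |
| $D_p$ | the lift of $SU(p-1)\subset SO(2p)$ | $3p$ |
| $E_6$ | $F_4$ | negative |
| $E_7$ | $E_6$ | negative |
| $G_2,\ F_4,\ E_8$ | the whole group | negative |

In every case $n_i-2\dim H_i\le3l_i$.

Moreover $H_i$ maps injectively to $\bar G_i$. In the classical cases this holds because $H_i$ acts faithfully in the standard representation and fixes a nonzero vector. In the exceptional cases the centres of $H_i$ and of the ambient group have coprime orders.

Let $H\subset G$ be the image of $\prod_i H_i$. The composite $\prod_iH_i\to G\to G/Z(G)$ is injective. The central torus of $G$ contributes its dimension both to $n$ and to $l$. Therefore
$$H\cap Z(G)=\{1\}\qquad\text{and}\qquad n-2\dim H\le3l .$$

After a conjugation we may assume that a maximal torus $S$ of $H$ lies in $T$. Now apply 3.1 with $k=\max\{8l,116\}$ and $S_0=S$, taking all the roots of $G$ as characters. Condition (i) follows from 4.1, and (ii) follows from (3.2). Condition (iii) holds because the common kernel of the roots in $S$ is $S\cap Z(G)=\{1\}$. Hence $c(G)\le k$. ∎

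**Example 4.2.** For $G=Spin(p)$, $p\ge4$, we do better by combining 4.1 with the orbit construction of Rees. Here $l=[p/2]$.

Let $H$ be the lift of $SU(l)\subset SO(p)$ and $S$ its diagonal torus, of dimension $l-1$. The vector $v=(1,\dots,1)\in\mathbb C^l\subset\mathbb R^p$ has trivial isotropy group in $S$. So $x\mapsto(xS,xv)$ embeds $G$ in $G/S\times\mathbb R^p$ as a free orbit of the diagonal action. The normal bundle of a free orbit is trivial; here it has rank $p-l+1$.

If $p=2l$, then $n-2\dim H=2-l\le0$, and 4.1 gives $c(G/S)\le l\le p$. If $p=2l+1$, then $n-2\dim H=l+2$, and 4.1 gives $c(G/S)\le2l+2=p+1$. We conclude that
$$c(Spin(2l))\le l+1\qquad\text{and}\qquad c(Spin(2l+1))\le l+3 .$$
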